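\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\imp}{\mathrm{imp}}

\begin{document}

\begin{center}
{\Large\bf Two Involutions behind the Shor Recursion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{4.5in}
{\bf Abstract.}
The Ramanujan polynomials count labeled trees by improper edges. Shor asked
for a combinatorial explanation of one of their recurrence relations. Chen and
Guo supplied it by a bijection on trees rooted at $1$, which sends the trees
where the node $2$ has a child to the trees where the largest node has a child,
creates one improper edge, and keeps the degree of the root. We give a one-page
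proof of their theorem. The idea is to pass from $j$ to $j+1$ instead of going
from $2$ to the largest node at once. Each step exchanges either some branches
of $j$ and $j+1$ or the two labels, and it is undone by the same rule.
\end{minipage}
\end{center}

\section{Introduction}

For $r\geq 0$ and $1\leq k\leq r+1$, the Ramanujan polynomials $\psi_k(r,x)$
are the numerators in the expansion
\[
\sum_{k=0}^{\infty}\frac{(x+k)^{r+k}e^{-u(x+k)}u^k}{k!}
=\sum_{k=1}^{r+1}\frac{\psi_k(r,x)}{(1-u)^{r+k}}.
\]
Two recurrence relations for them are classical. The first is Ramanujan's own,
and the second is due to Berndt, Evans and Wilson \cite{BEW}:
\begin{align}
\psi_k(r+1,x)&=(x-1)\psi_k(r,x-1)+\psi_{k-1}(r+1,x)-\psi_{k-1}(r+1,x-1),
\label{ram}\\
\psi_k(r,x)&=(x-r-k+1)\psi_k(r-1,x)+(r+k-2)\psi_{k-1}(r-1,x).
\label{bew}
\end{align}

Trees enter through the work of Shor \cite{Shor} and, independently, of Dumont
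and Ramamonjisoa \cite{DR}, who refined Cayley's formula by counting improper
edges. Shor's polynomials $Q_{n,k}(x)$ start from $Q_{1,0}(x)=1$, vanish unless
$0\leq k\leq n-1$, and for $n\geq 2$ obey
\begin{equation}
Q_{n,k}(x)=(x+n-1)Q_{n-1,k}(x)+(n+k-2)Q_{n-1,k-1}(x).
\label{def}
\end{equation}
Zeng \cite{Zeng} recognized that $Q_{n,k}(x)=\psi_{k+1}(n-1,x+n)$. This turns
\eqref{bew} into
\begin{equation}
Q_{n,k}(x)=(x-k+1)Q_{n-1,k}(x+1)+(n+k-2)Q_{n-1,k-1}(x+1),
\label{shor}
\end{equation}
a relation which Shor had also found and had asked to see explained
combinatorially.

Chen and Guo \cite{CG} answered the question with the bijection stated below as
Theorem~\ref{main}. Their construction involves lowering and lifting operations,
two kinds of critical nodes, a lemma on cutting a path into pieces, and a
division into four cases followed by another into three. They asked for a more
intrinsic one \cite[Problem 4.1]{CG}. Guo \cite{Guo} later gave a simpler
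bijective proof of \eqref{shor}, based on Shor's enumeration of forests with
prescribed roots. (We have not had the full text of \cite{Guo} at hand; see also
the accounts in \cite{CFW,CY}.) There are also proofs by computation: by
induction in \cite{CG}, and by context-free grammars in the papers of Chen and
Yang \cite{CY} and Chen, Fu and Wang \cite{CFW}. These rest on Shor's insertion
algorithm and verify an equality of numbers. The authors of \cite{CFW},
reviewing both known bijections, regard the combinatorics of \eqref{shor} as not
yet well understood.

In this paper we obtain the Chen--Guo theorem by applying the following rule for
$j=2,3,\ldots$ in turn:
\begin{quote}
\em If $j$ has a branch lying entirely above $j+1$ in value, let $j$ and $j+1$
exchange all their branches of this kind. Otherwise, let them exchange their
labels.
\end{quote}
The proof, in Section 3, uses only the definition of an improper edge. Section 2
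fixes the notation and recalls why the theorem implies \eqref{shor} and
\eqref{ram}.

Two ingredients have precedents. Branches are moved between the two smallest
nodes in \cite[Section 2]{CG}, and our first involution makes such a move between
any two consecutive nodes. The plan of proving a symmetry by treating $j$ and
$j+1$ at a time is familiar from the Bender--Knuth involutions on tableaux
\cite{BK}. What appears to be new is the rule above, together with the weight
\eqref{weight} that it preserves.

\section{The Tree Interpretation and the Shor Recursion}

Our notation is that of \cite{CG,Zeng}. Let $\R_n$ be the set of rooted trees on
$[n]=\{1,\ldots,n\}$. For a node $v$ of a tree $T$, we write $\deg(v)$ for the
number of children of $v$, $T_v$ for the subtree formed by $v$ and its
descendants, and $\beta(v)$ for the least node of $T_v$. If $v$ is a child of
$u$, then $(u,v)$ is an edge {\em leaving} $u$, and $T_v$ is a {\em branch} of
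$u$. The edge $(u,v)$ is {\em proper} if $u<\beta(v)$ and {\em improper}
otherwise; this is its {\em type}. The number of improper edges is $\imp(T)$.

Let $\R_{n,k}$ consist of the trees in $\R_n$ with $\imp(T)=k$, and let
$\T_{n,k}$ consist of those among them whose root is $1$. Conditions in square
brackets select subsets.

The two propositions of this section are known, and they are not used in
Section~3. We include their proofs so that the passage from the bijection to
\eqref{shor} is complete.

\begin{prop}[Shor \cite{Shor}, Zeng \cite{Zeng}]\label{prop-zeng}
We have
\begin{align}
Q_{n,k}(x)&=\sum_{T\in\T_{n+1,k}}x^{\deg(1)-1} &&(n\geq 1),\label{all}\\
(n+k-1)Q_{n-1,k}(x)&=\sum_{T\in\T_{n+1,k+1}[\deg(n+1)>0]}x^{\deg(1)-1}
&&(n\geq 2).\label{top}
\end{align}
\end{prop}

\begin{proof}
The case $n=1$ of \eqref{all} is clear. For $n\geq2$, we insert $n+1$ into a tree
in $\T_{n,k}$. It can be attached as a leaf in $n$ ways, none of which changes
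$k$ and exactly one of which raises $\deg(1)$. This gives the factor $x+n-1$.

Alternatively, choose a node $v\neq 1$ and an integer $i\geq 0$ not exceeding the
number of improper edges leaving $v$. Put $n+1$ between $v$ and its father, and
move to $n+1$ the $i$ branches of $v$ with the smallest minima. There are $n-1+k$
choices. Each adds the improper edge $(n+1,v)$ and preserves $\deg(1)$ and the
types of the other edges. Every tree in which $n+1$ has a child arises exactly
once, since $v$ is recovered as the child of $n+1$ with the largest value of
$\beta$. By \eqref{def}, both formulas follow by induction on $n$.
\end{proof}

\begin{prop}[Chen and Guo \cite{CG}]\label{prop-leaf}
For $n\geq 1$,
\begin{equation}
Q_{n,k}(x-1)=\sum_{T\in\T_{n+1,k}[\deg(2)=0]}x^{\deg(1)-1}.
\label{leaf}
\end{equation}
\end{prop}

\begin{proof}
Take a tree in which $2$ is a leaf, and move to $2$ any subset of the
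$\deg(1)-1$ branches of $1$ that avoid $2$. No value of $\beta$ changes and the
moved edges stay proper, so each tree in $\T_{n+1,k}$ is produced exactly once.
Hence the sum in \eqref{leaf}, with $x+1$ in place of $x$, equals the sum in
\eqref{all}.
\end{proof}

Let $n\geq 2$. Replacing $x$ by $x-1$ in \eqref{shor} and subtracting from
\eqref{def}, we see that the Shor recursion amounts to
\begin{equation}
Q_{n,k}(x)-Q_{n,k}(x-1)=(n+k-1)Q_{n-1,k}(x).
\label{diff}
\end{equation}
If \eqref{diff}, with $k-1$ for $k$, is used to rewrite the last term of
\eqref{def}, the result is \eqref{ram} under Zeng's substitution. By
\eqref{all}, \eqref{top} and \eqref{leaf}, relation \eqref{diff} says that
\begin{equation}
\sum_{T\in\T_{n+1,k}[\deg(2)>0]}x^{\deg(1)-1}
=\sum_{T\in\T_{n+1,k+1}[\deg(n+1)>0]}x^{\deg(1)-1}.
\label{goal}
\end{equation}
This is the identity to be proved bijectively.

\section{The Bijections}

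The two sides of \eqref{goal} are the ends of a chain with one term for each
node. For $T\in\R_n$ and $j\in[n]$, let $\varepsilon_j(T)$ be $1$ if some proper
edge leaves $j$, and $0$ otherwise. Define
\begin{equation}
w_j(T)=\imp(T)+\varepsilon_j(T).
\label{weight}
\end{equation}

\begin{thm}\label{step}
For $1\leq j<n$, there is a bijection
\[
\phi_j\colon\ \R_n[\deg(j)>0]\longrightarrow\R_n[\deg(j+1)>0]
\]
such that $w_{j+1}(\phi_j(T))=w_j(T)$. If $j\geq 2$, it changes neither the
degree of $1$ nor whether $1$ is the root.
\end{thm}

\begin{proof}
Call a branch {\em high} if all its nodes exceed $j+1$. Consider two operations
on $\R_n$:
\begin{itemize}
\item $\sigma$ moves the high branches of $j$ to $j+1$, and simultaneously those
of $j+1$ to $j$;
\item $\tau$ interchanges the labels $j$ and $j+1$.
\end{itemize}
A high branch contains neither $j$ nor $j+1$, so $\sigma(T)$ is a tree. Moreover,
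$\sigma$ preserves every $\beta(v)$: the subtree $T_v$ can change only if it
contains $j$ or $j+1$, and then it gains or loses only nodes exceeding $j+1$.
In particular, $\sigma$ does not change which branches are high.

Thus $\sigma$ and $\tau$ are involutions, and each of them interchanges the
properties ``$j$ has a high branch'' and ``$j+1$ has a high branch''. Since
$\tau$ also interchanges $\deg(j)$ and $\deg(j+1)$, the rule
\[
\phi_j(T)=
\begin{cases}
\sigma(T), & \text{if $j$ has a high branch},\\
\tau(T), & \text{otherwise},
\end{cases}
\]
defines a bijection between the two sets in the theorem. Its inverse is the same
rule, with the test applied to $j+1$. For $j\geq 2$, neither operation affects
the degree of $1$ or whether it is the root.

It remains to compare the weights. Note that an edge leaving $j+1$ is proper
exactly when it leads to a high branch.

{\em Case 1: $j$ has a high branch.} Then
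$\varepsilon_j(T)=1=\varepsilon_{j+1}(\sigma(T))$. The moved edges are proper
before and after the move, and the other edges keep their types because $\beta$
is preserved. So $\imp(\sigma(T))=\imp(T)$.

{\em Case 2: $j$ has no high branch.} Then $\varepsilon_{j+1}(\tau(T))=0$, and we
need $\imp(\tau(T))=\imp(T)+\varepsilon_j(T)$. As $j$ and $j+1$ are consecutive,
$\tau$ changes the type of an edge $(u,v)$ exactly when
$\{u,\beta(v)\}=\{j,j+1\}$. If $u=j+1$ and $\beta(v)=j$, then $j$ lies in $T_v$,
whose other nodes all exceed $j+1$. Since $\deg(j)>0$, this would give $j$ a high
branch. So the edges that change are the edges $(j,v)$ with $\beta(v)=j+1$, and
they turn from proper to improper. There is at most one such edge, and in the
absence of high branches no other edge leaving $j$ is proper. Their number is
therefore $\varepsilon_j(T)$.
\end{proof}

The main theorem of \cite{CG} follows by composing these maps.

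\begin{thm}\label{main}
For all $n,r\geq 1$ and $k\geq 0$, the map
$\Phi=\phi_n\circ\cdots\circ\phi_3\circ\phi_2$, acting on trees on $[n+1]$, is a
bijection
\[
\T_{n+1,k}[\deg(2)>0,\ \deg(1)=r]\longrightarrow
\T_{n+1,k+1}[\deg(n+1)>0,\ \deg(1)=r].
\]
\end{thm}

\begin{proof}
Among the trees on $[n+1]$ with root $1$ and $\deg(1)=r$, Theorem~\ref{step}
shows that $\Phi$ maps those with $\deg(2)>0$ and $w_2=k+1$ bijectively onto
those with $\deg(n+1)>0$ and $w_{n+1}=k+1$. When $1$ is the root, every edge
leaving $2$ is proper, so $w_2=\imp+1$ on the first set. No edge leaving $n+1$ is
proper, so $w_{n+1}=\imp$ on the second.
\end{proof}

This proves \eqref{goal}, and with it \eqref{shor} and \eqref{ram}. In the same
way, since $w_1=\imp+1$ on $\R_n[\deg(1)>0]$ and $w_n=\imp$ on $\R_n$, the map
$\phi_{n-1}\circ\cdots\circ\phi_1$ is a bijection
\[
\R_{n,k}[\deg(1)>0]\longrightarrow\R_{n,k+1}[\deg(n)>0],
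\]
which is Theorem 3.1 of \cite{CG}. Figure~\ref{fig} follows a tree through the
four steps of $\Phi$ for $n=5$, $k=1$ and $r=2$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=5.5mm,y=8mm,every node/.style={inner sep=1.5pt},
  cur/.style={draw,circle,inner sep=1pt},
  bad/.style={double,double distance=1.2pt}]
\begin{scope}
\node (a) at (0,0) {1};      \node (b) at (-0.7,-1) {3};
\node (c) at (-0.7,-2) {6};  \node (d) at (0.7,-1) {4};
\node[cur] (e) at (0.7,-2) {2}; \node (f) at (0.7,-3) {5};
\draw (a)--(b) (b)--(c) (a)--(d) (e)--(f); \draw[bad] (d)--(e);
\end{scope}
\node at (2.2,-0.7) {$\xrightarrow{\ \sigma\ }$};
\begin{scope}[shift={(4.4,0)}]
\node (a) at (0,0) {1};      \node[cur] (b) at (-0.7,-1) {3};
\node (c) at (-0.7,-2) {5};  \node (d) at (0.7,-1) {4};
\node (e) at (0.7,-2) {2};   \node (f) at (0.7,-3) {6};
\draw (a)--(b) (b)--(c) (a)--(d) (e)--(f); \draw[bad] (d)--(e);
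\end{scope}
\node at (6.6,-0.7) {$\xrightarrow{\ \sigma\ }$};
\begin{scope}[shift={(8.8,0)}]
\node (a) at (0,0) {1};      \node (b) at (-0.7,-1) {3};
\node[cur] (d) at (0.7,-1) {4}; \node (c) at (1.4,-2) {5};
\node (e) at (0,-2) {2};     \node (f) at (0,-3) {6};
\draw (a)--(b) (a)--(d) (d)--(c) (e)--(f); \draw[bad] (d)--(e);
\end{scope}
\node at (11,-0.7) {$\xrightarrow{\ \tau\ }$};
\begin{scope}[shift={(13.2,0)}]
\node (a) at (0,0) {1};      \node (b) at (-0.7,-1) {3};
\node[cur] (d) at (0.7,-1) {5}; \node (c) at (1.4,-2) {4};
\node (e) at (0,-2) {2};     \node (f) at (0,-3) {6};
\draw (a)--(b) (a)--(d) (e)--(f); \draw[bad] (d)--(e); \draw[bad] (d)--(c);
\end{scope}
\node at (15.4,-0.7) {$\xrightarrow{\ \tau\ }$};
\begin{scope}[shift={(17.6,0)}]
\node (a) at (0,0) {1};      \node (b) at (-0.7,-1) {3};
\node[cur] (d) at (0.7,-1) {6}; \node (c) at (1.4,-2) {4};
\node (e) at (0,-2) {2};     \node (f) at (0,-3) {5};
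\draw (a)--(b) (a)--(d) (e)--(f); \draw[bad] (d)--(e); \draw[bad] (d)--(c);
\end{scope}
\end{tikzpicture}
\caption{The node $j$ is circled and improper edges are doubled; $w_j=2$
throughout.}
\label{fig}
\end{figure}

Although it is not needed for the proof, $\Phi$ can also be described without
iteration.

\begin{prop}\label{closed}
Let $T\in\T_{n+1,k}[\deg(2)>0]$, and let $m$ be the largest value of $\beta$ on
the children of $2$. Then $\Phi(T)$ is obtained as follows, with $\beta$ and
the edge types computed in $T$.
\begin{itemize}
\item[\rm(a)] Give each child $v$ of $2$ the father $\beta(v)-1$, and replace
each proper edge $(i,v)$ with $3\leq i<m$ by $(i-1,v)$.
\item[\rm(b)] Relabel $m-1,m,m+1,\ldots,n+1$ as $n+1,m-1,m,\ldots,n$.
\end{itemize}
\end{prop}

\begin{proof}
We claim that, just before $\phi_j$ is applied, where $2\leq j\leq m-1$, the
proper edges leaving $j$ lead to the original children $v$ of $2$ with
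$\beta(v)>j$, and the nodes greater than $j$ still have their original children.
This holds for $j=2$. If it holds for some $j<m-1$, then the branch with minimum
$m$ is high, so $\phi_j$ acts as $\sigma$. The node $j$ keeps the child with
$\beta(v)=j+1$, if there is one, and exchanges its other proper edges for those
leaving $j+1$. As $\sigma$ preserves $\beta$, the claim follows for $j+1$, and
these steps together perform (a).

For $j=m-1$ the node $j$ has no high branch, so $\phi_j$ acts as $\tau$. After a
step of this kind no proper edge leaves $j+1$, so all later steps act as $\tau$
too. Their product is (b).
\end{proof}

In Figure~\ref{fig} we have $m=5$. Step (a) gives the third tree, and step (b)
gives the last.

\section{Open Problems}

Theorem~\ref{step} shows that the distribution of $\imp+\varepsilon_j$ on
$\R_n[\deg(j)>0]$ is independent of $j$. The joint distribution of the two
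summands does depend on $j$, since $\varepsilon_j$ is always $1$ for $j=1$ and
always $0$ for $j=n$.

\begin{problem}
Find a recurrence relation or a generating function for
$|\R_{n,k}[\varepsilon_j=1]|$ as a function of $n$, $k$ and $j$.
\end{problem}

Guo and Zeng \cite{GZ} interpreted Chapoton's generalization $Q_n(x,y,z,t)$ of
the Ramanujan polynomials in terms of plane trees, and proved the duality
$Q_n(x,y,z,t)=Q_n(x+nz+nt,y,-t,-z)$. In that model the type of an edge depends
also on the order of the children, so the proof of Theorem~\ref{step} does not
apply as it stands.

\begin{problem}
Adapt $\sigma$ and $\tau$ to plane trees so as to give a combinatorial proof of
this duality.
\end{problem}

\end{document}
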